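\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremnn}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\kbar}{{\overline{\Bbbk}}}
\newcommand{\kperf}{{\Bbbk^{\mathrm{perf}}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
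\newcommand{\MM}{\mathbf{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fct}{\mathrm{Fct}}
\newcommand{\Mod}{{\mathrm{Mod}_\kk}}
\newcommand{\Proj}{\mathrm{P}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\limone}{\varprojlim\nolimits^1}

\title[Uniqueness of exponential structures]{On the uniqueness of graded commutative exponential structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that over a perfect field, a connected graded commutative exponential functor of finite type on any small additive category is determined by its underlying functor. This settles a problem left open by Touz\'e. We also determine what the underlying functor retains over imperfect fields, without connectedness, and under countable generation.
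\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

Let $\kk$ be a field and let $\V$ be a small additive category. A functor $E$ from $\V$ to nonnegatively graded vector spaces is \emph{exponential} when it comes with associative and unital natural isomorphisms
$$\phi: E(V)\otimes E(W)\xrightarrow{\ \simeq\ }E(V\oplus W)\;.$$
We always require $\phi$ to be compatible with the symmetries, that is, $E$ to be graded commutative. The symmetric, exterior and divided power algebras on an additive functor are the first examples. The maps $\phi$ turn each $E(V)$ into a bicommutative Hopf algebra, and when $\V$ is the category of free abelian groups of finite rank, $E$ amounts to the single Hopf algebra $E(\Z)$ \cite[Thm 5.3]{T}. Besides these \emph{ordinary} exponential functors there are \emph{strict} ones, built from the strict polynomial functors of \cite{FS}.

Forgetting $\phi$ leaves a graded functor $\OO E$. This is only a sequence of functors $E^0,E^1,\dots$, with no maps between them.

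\begin{problem}\label{pb}
To what extent does $\OO E$ determine $E$?
\end{problem}

Problem \ref{pb} was studied by Touz\'e \cite{T}. Over a perfect field, he proves that $\OO E$ determines $E$ when $E$ is strict and of finite type \cite[Thm 10.1]{T}. He leaves the ordinary case open. There he obtains the same conclusion, over a perfect field of characteristic $p$, when all the following conditions hold \cite[Thm 12.4]{T}:
\begin{enumerate}
\item[(i)] $\V$ has characteristic $p$;
\item[(ii)] the category of additive functors $\V\to\Mod$ is semisimple;
\item[(iii)] $E$ is primitively generated, or cogenerated by its indecomposables;
\item[(iv)] $E$ is absolutely reflexive (see definition \ref{def-fin}).
\end{enumerate}
Without (iii), he recovers the graded objects associated to the augmentation and coradical filtrations of $E$ \cite[Cor 12.5]{T}. To our knowledge these are the best results available. Later work on exponential functors, such as \cite{KV,Z}, goes in other directions.

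\bigskip

Our first result removes (i), (ii) and (iii). It is part of theorem \ref{thm-conn}, which contains the three statements just quoted. For an ordinary exponential functor, \emph{finite type} means that every $E^n(V)$ has finite dimension.

\begin{theoremnn}
Let $\kk$ be a perfect field and let $\V$ be any small additive category. Let $E$ be a connected exponential functor which is of finite type or absolutely reflexive. Then every exponential functor $E'$ such that $\OO E'\simeq\OO E$ is isomorphic to $E$ as an exponential functor.
\end{theoremnn}

Under (i) and (ii), we show that `absolutely reflexive' can be weakened to `reflexive'. For general $\V$ it cannot: proposition \ref{prop-cex} exhibits a continuum of pairwise nonisomorphic reflexive exponential functors with the same underlying functor.

Uniqueness fails over imperfect fields \cite[Section 13]{T}, and it also fails without connectedness. Theorem \ref{thm-any} shows that in finite type, twisted forms are the only cause of these failures. It solves problem \ref{pb} completely in finite type.

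\begin{theoremnn}
Let $E$ and $E'$ be exponential functors of finite type over an arbitrary field $\kk$. Then $\OO E\simeq \OO E'$ if and only if $E$ and $E'$ become isomorphic as exponential functors over an algebraic closure of $\kk$. If $E$ is connected or strict, the algebraic closure can be replaced by the perfect closure.
\end{theoremnn}

Some finiteness is needed, even for strict functors \cite[Ex 10.4]{T}. Corollary \ref{cor-lim1} describes exactly what is lost without it. We write $\Aut_N(E)$ for the automorphism group of the exponential functor $E$ truncated in degrees at most $N$.

\begin{theoremnn}
Let $E$ be a connected exponential functor over a perfect field of positive characteristic. Assume that $E$ is strict, or that every $E^n$ is countably generated. Then $\OO E\simeq\OO E'$ if and only if the truncations of the exponential functors $E$ and $E'$ are isomorphic for all $N$. The isomorphism classes of such $E'$ are in bijection with $\limone_N\Aut_N(E)$.
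\end{theoremnn}

The proofs in \cite{T} go through a classification of indecomposable exponential functors, which is not available for general $\V$. We proceed differently.
\begin{itemize}
\item The natural transformations $E^i\to E'^j$ form a Hopf algebra, an idea of Franjou, Friedlander, Scorichenko and Suslin \cite[Section 1]{FFSS}. Truncated morphisms of exponential functors are sequences of divided powers in this Hopf algebra.
\item Over a perfect field, any natural transformation $E^n\to E'^n$ can be corrected by decomposable elements so as to belong to such a sequence. This rests on a form of the projectivity of the Witt Hopf algebras, due to Schoeller \cite{S}.
\item A Tate construction shows that the correction preserves invertibility. A compactness argument then assembles the truncated isomorphisms.
\end{itemize}
The classification of \cite{T} is only used in section \ref{sec-dieu}, in order to weaken the finiteness assumptions in the semisimple case. Section \ref{sec-cex} collects the counterexamples. Two appendices prove the essentially classical facts on divided powers and on inverse limits, in the form that we need.

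\subsection*{Some notations used in the article}
\begin{description}
\item[$\kk$] is a field, with algebraic closure $\kbar$ and perfect closure $\kperf$. We write $p$ for its characteristic when it is positive, and $E_K$ for the extension of scalars of $E$ to a field $K$.
\item[$\Proj_R$] denotes the finitely generated projective right modules over a ring $R$.
\item[$P$, $Q$] stand for primitives and indecomposables.
\item[$J_N$] is the set of integers $n$ such that $N/p<n\le N$. Each integer between $1$ and $N$ can be written uniquely as $n/p^j$ with $n\in J_N$ and $j\ge0$.
\end{description}

\tableofcontents

\section{Definitions}\label{sec-def}

\subsection{The functor category $\FF$}
As in \cite{T}, $\FF$ is either $\Fct(\V,\Mod)$ (the ordinary case) or the category $\PP_{\omega,\kk}=\prod_d\PP_{d,\kk}$ of direct sums of homogeneous strict polynomial functors (the strict case). Its full subcategory of additive functors is $\FF_\add$.

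The standard projectives of $\FF$ are the functors $\kk[\Hom_\V(V,-)]$, respectively $\Gamma^d\Hom_\kk(V,-)$. A functor is \emph{finitely}, resp.\ \emph{countably}, \emph{generated} if it is a quotient of a finite, resp.\ countable, direct sum of standard projectives. Both properties pass to quotients and extensions. They also pass to tensor products, because a tensor product of two standard projectives is a summand of a standard projective.

We write $F\boxtimes G$ for the bifunctor $(V,W)\mapsto F(V)\otimes G(W)$. In the strict case, functors of several variables are strict in each variable.

\begin{lemma}\label{lm-kunneth}
If $F_1,\dots,F_r$ are finitely generated, then for all $G_1,\dots,G_r$ the canonical map is an isomorphism:
$$\textstyle\bigotimes_i\Hom_\FF(F_i,G_i)\to\Hom(F_1\boxtimes\dots\boxtimes F_r,\,G_1\boxtimes\dots\boxtimes G_r)\;.$$
\end{lemma}
\begin{proof}
If $F$ is finitely generated, $\Hom_\FF(F,-)$ commutes with direct sums. So $\Hom_\FF(F,M\otimes G)=M\otimes \Hom_\FF(F,G)$ for every vector space $M$. A morphism $F_1\boxtimes F_2\to G_1\boxtimes G_2$ is the same as a morphism from $F_1$ to the functor $V\mapsto\Hom_\FF(F_2,G_1(V)\otimes G_2)$. Two applications of the formula give the case $r=2$, and the general case follows in the same way, one variable at a time.
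\end{proof}

\subsection{Exponential functors}
An exponential functor $E$ has a product $\mu$ and a coproduct $\Delta$, obtained from $\phi$ and from the sum and diagonal maps of $V$. It is \emph{connected} if $E^0=\kk$. In characteristic $p$, we call it \emph{even} if it is connected and if either $p=2$ or $E$ is concentrated in even degrees. Even exponential functors are commutative and cocommutative without signs. The next fact gathers lemmas 2.7, 2.14, 2.16, 3.1, 3.2, 3.3 and 3.6 of \cite{T}.

\begin{fact}\label{fact-basic}
\begin{enumerate}
\item Morphisms of exponential functors are the same as morphisms of functorial graded algebras, or of functorial graded Hopf algebras. Functorial Hopf subalgebras of exponential functors are exponential. Exponential functors form a cocomplete abelian category, with the tensor product as coproduct and the convolution $\star$ as sum of morphisms.
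\item There is a natural decomposition $E\simeq E^0\otimes E^\conn$ with $E^\conn$ connected.
\item Let $E$ be connected. In characteristic zero, $E$ is isomorphic to the free graded commutative algebra on $QE$. In odd characteristic, there is a natural decomposition $E\simeq E^+\otimes\Lambda(QE^{\mathrm{odd}})$ with $E^+$ even.
\item $PE^n$ is the largest additive subfunctor of $E^n$, and $QE^n$ is its largest additive quotient.
\end{enumerate}
\end{fact}

By (4), every morphism $f:E^n\to E'^n$ of $\FF$ induces a morphism $Q(f):QE^n\to QE'^n$.

\begin{definition}\label{def-fin}
An ordinary exponential functor is \emph{of finite type} if all the $E^n(V)$ have finite dimension. A strict one is of finite type if all the weight components $w_kE^n(V)$ have finite dimension (`virtually reflexive' in \cite[Lm 10.6]{T}). Following \cite{T}, $E$ is \emph{reflexive} if it is connected and each $QE^n$ has finite length. It is \emph{absolutely reflexive} if in addition the composition factors of the $QE^n$ have endomorphism ring $\kk$.
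\end{definition}

\begin{convention}\label{conv}
Placing $w_kE^i$ in degree $i+2k$ makes any strict exponential functor connected \cite[Rk 3.4]{T}. Morphisms preserve the weights, so this regrading has no effect on problem \ref{pb}. We therefore assume that strict exponential functors are connected, and that those of finite type satisfy $\dim E^n(V)<\infty$.
\end{convention}

\subsection{Truncated morphisms}

\begin{definition}
Let $E$ and $E'$ be connected. An \emph{$N$-morphism} $c:E\to E'$ is a family of morphisms $c_n:E^n\to E'^n$ of $\FF$, for $0\le n\le N$, such that $c_0=\Id_\kk$ and
\begin{equation}\label{eq-N}
(c_n)_{V\oplus W}\circ\phi=\phi'\circ\bigoplus_{i+j=n}(c_i)_V\otimes (c_j)_W\;.
\end{equation}
It is an \emph{$N$-isomorphism} if all the $c_n$ are invertible.
\end{definition}

The maps $\phi$ and $\mu$ determine each other degree by degree, and so do $\phi^{-1}$ and $\Delta$. Hence \eqref{eq-N} holds if and only if $c$ is multiplicative in degrees at most $N$, and $c$ is then also comultiplicative. In other words, $N$-morphisms are morphisms of bicommutative Hopf monoids in the category of graded functors truncated at $N$. They therefore form an additive category under convolution, in which arbitrary tensor products are coproducts. We write $\End_N(E)$ for the endomorphism ring of $E$ in this category, and $\Aut_N(E)$ for its group of units.

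\begin{lemma}\label{lm-unip}
If $c\in\End_N(E)$ and $Q(c_n)=\Id$ for $0<n\le N$, then $c$ is invertible.
\end{lemma}
\begin{proof}
In degrees at most $N$, the map $c$ induces the identity on the quotients of successive powers of the augmentation ideal. These powers form a finite filtration of each $E^n$.
\end{proof}

\begin{lemma}\label{lm-roof}
If $E$ and $E'$ are $N$-isomorphic, there are morphisms of exponential functors $E\leftarrow G\to E'$ which are bijective in degrees at most $N$, with $G\subset E\otimes E'$.
\end{lemma}
\begin{proof}
Let $c$ be an $N$-isomorphism, and let $v=(\Id\otimes c)\Delta$, an $N$-morphism $E\to E\otimes E'$. Its image is a subcoalgebra, stable under the products of total degree at most $N$. So the subalgebra $G$ that it generates is exponential, and $G^n=v(E^n)$ for $n\le N$. The composites of $v$ with the two projections are $\Id$ and $c$, whence the result.
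\end{proof}

\section{Truncations and Dieudonn\'e modules}\label{sec-dieu}

In this section $\kk$ is perfect of characteristic $p>0$. The setting of \cite[Section 9]{T} is described by the following hypothesis.
\begin{enumerate}
\item[(H)] Either $\FF=\PP_{\omega,\kk}$, or $\V$ has characteristic $p$ and $\FF_\add$ is semisimple (that is, of homological dimension zero).
\end{enumerate}
We derive two consequences of the classification available in this setting.

\begin{proposition}\label{prop-H}
Assume {\rm(H)}.
\begin{enumerate}
\item For all $N$, every even exponential functor is $N$-isomorphic to a tensor product of even reflexive exponential functors.
\item If $E$ is reflexive and $E'$ is $N$-isomorphic to $E$ for all $N$, then $E\simeq E'$.
\end{enumerate}
\end{proposition}

For an abelian category $\A$, let $\D'_\A$ be the category of sequences $M=(M^s)_{s\ge0}$ of objects of $\A$, with maps $F_s:M^s\to M^{s+1}$ and $V_s:M^{s+1}\to M^s$ such that $F_sV_s=0$ and $V_sF_s=0$. We set $F_{-1}=0$. We let $\tau_sM$ be the object which agrees with $M$ in degrees at most $s$ and vanishes above.

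\begin{fact}[{\cite[Prop 6.5, Lms 6.7, 8.8, 8.11, 9.11]{T}}]\label{fact-dieu}
Assume that $\FF=\PP_{\omega,\kk}$ or that $\V$ has characteristic $p$. Let $\A=\Mod$ in the first case and $\A=\FF_\add$ in the second. The category of even exponential functors is a product of full subcategories. For each factor $\CC$ there are an integer $d>0$ and an equivalence $\MM:\CC\to\D'_\A$, such that $QE$ vanishes outside the degrees $dp^s$ and $QE^{dp^s}$ is a Frobenius twist of the cokernel of $F_{s-1}$ on $\MM(E)$. In particular these two objects have the same length.
\end{fact}

For $p=2$, the cited statements apply after doubling the degrees. The next lemma does not require semisimplicity.

\begin{lemma}\label{lm-trunc}
Let $dp^s\le N<dp^{s+1}$. Two objects $E$ and $E'$ of $\CC$ are $N$-isomorphic if and only if $\tau_s\MM(E)\simeq\tau_s\MM(E')$.
\end{lemma}
\begin{proof}
An object $G$ of $\CC$ vanishes in degrees $1,\dots,N$ if and only if $QG$ does, that is, if and only if $\tau_s\MM(G)=0$. A morphism of connected bicommutative Hopf algebras is bijective in degrees at most $N$ if and only if its Hopf kernel and cokernel vanish in degrees $1,\dots,N$. So a morphism $u$ of $\CC$ is an $N$-isomorphism if and only if $\tau_s\MM(u)$ is invertible. Together with lemma \ref{lm-roof}, this proves the `only if' part.

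Let $M=\MM(E)$. Put $M_1^i=M^i$ for $i\le s$, and $M_1^i=F_{i-1}\cdots F_s(M^s)$ for $i>s$. As $V_iF_i=0$, this defines a subobject $M_1$ of $M$, and the part of $M_1$ of degree greater than $s$ is a subobject too. The resulting maps $M\leftarrow M_1\to\tau_sM$ show that $E$ is $N$-isomorphic to $\MM^{-1}(\tau_sM)$. This proves the `if' part.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop-H}]
A \emph{string module} is an object of $\D'_\A$ which equals a fixed simple object on an interval of degrees and vanishes elsewhere, such that on each edge of the interval one of $F_i,V_i$ is the identity and the other is zero. By \cite[Thm 9.15]{T}, which relies on \cite{CB}, an indecomposable object whose components are semisimple of finite length is isomorphic to a string module.

(1) We may assume that $E$ lies in one factor $\CC$. If $N<d$, then $E$ is $N$-isomorphic to $\kk$. Otherwise lemma \ref{lm-trunc} allows us to assume that $M=\MM(E)$ vanishes above degree $s$, and it suffices to write $M$ as a direct sum of objects of finite length. As $\A$ is semisimple, $M$ is the sum of its isotypic parts. Each of them amounts to a module over the path algebra, with coefficients in a division ring, of the quiver with arrows $F_i,V_i$ ($i<s$) and relations $F_iV_i=0=V_iF_i$. This ring is artinian. Its finitely generated indecomposable modules are string modules, so there are finitely many of them. Over an artinian ring with this property, every module is a direct sum of finitely generated modules \cite{RT}.

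(2) We have $QE\simeq QE'$. So $E'$ is reflexive, and if $p$ is odd the exterior factors of $E$ and $E'$ are isomorphic. The components in $\CC$ of the morphisms of lemma \ref{lm-roof} are retracts of these morphisms, hence $N$-isomorphisms. Thus we may assume that $E$ and $E'$ lie in $\CC$. Then $M=\MM(E)$ and $M'=\MM(E')$ are direct sums of string modules, and have finite length in each degree \cite[Cor 9.9, Lm 9.12]{T}. Moreover $\tau_sM\simeq\tau_sM'$ for all $s$, by lemma \ref{lm-trunc}.

We now count summands as in \cite[Prop 10.13]{T}. Let $X$ be a string module starting in degree $r$, and let $s\ge r$. By the Krull-Schmidt theorem for $\tau_sM$, the number of string summands $Y$ with $\tau_sY\simeq\tau_sX$ is the same in $M$ and in $M'$. Only finitely many summands start in degree $r$, and a string module is determined by its truncations. So for large $s$ this number is the multiplicity of $X$. Hence $M\simeq M'$.
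\end{proof}

\section{Natural transformations versus truncated morphisms}\label{sec-local}

In this section $\kk$ is perfect of characteristic $p>0$, and $\FF$ is arbitrary. The following theorem is the heart of the article.

\begin{theorem}\label{thm-local}
Let $E$ and $E'$ be exponential functors and let $N\ge1$. Assume either {\rm(H)}, or that $QE^n$ is countably generated for $0<n\le N$. If $E^n\simeq E'^n$ in $\FF$ for all $n\in J_N$, then $E^\conn$ and $E'^{\,\conn}$ are $N$-isomorphic.
\end{theorem}

For a tower of groups $(G_N)$, the set $\limone G_N$ is the quotient of $\prod G_N$ by the relation $(g_N)\sim(h_N^{-1}g_N\bar h_{N+1})$, where $h_N\in G_N$ and the bar denotes the transition map. The next statement is an analogue of Wilkerson's classification of spaces with the same $n$-type for all $n$ \cite{W}, and it follows from theorem \ref{thm-local} by the same formal argument.

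\begin{corollary}\label{cor-lim1}
Let $E$ be connected. Assume either {\rm(H)}, or that every $QE^n$ is countably generated. Then $\OO E'\simeq\OO E$ if and only if $E'$ is connected and $N$-isomorphic to $E$ for all $N$. The isomorphism classes of such $E'$ are in bijection with $\limone\Aut_N(E)$.
\end{corollary}
\begin{proof}
The first assertion follows from theorem \ref{thm-local}. Given $E'$, choose $N$-isomorphisms $u_N:E\to E'$ and put $g_N=u_N^{-1}\bar u_{N+1}$. As the $u_N$ vary, $(g_N)$ runs through exactly one equivalence class. If $E'$ and $E''$ give the same class, choose $u'_N$ and $u''_N$ giving the same sequence. Then the $u''_N(u'_N)^{-1}$ are compatible, so they define an isomorphism $E'\simeq E''$.

Conversely, given $(g_N)$, define automorphisms $u_N$ of the graded functor $E^{\le N}$ by $u_0=\Id$ and $u_{N+1}=(u_Ng_N)\oplus\Id_{E^{N+1}}$. Transport $\phi$ along $u_N$ in degrees at most $N$. The results are compatible because $g_N$ preserves $\phi$. They define an exponential structure on $\OO E$ whose invariant is $(g_N)$.
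\end{proof}

We now prove theorem \ref{thm-local}. Section \ref{subsec-tate} attaches maps between indecomposables to any natural transformation. Sections \ref{subsec-C} and \ref{subsec-lift} show that these maps come from an $N$-morphism.

\subsection{A Tate construction}\label{subsec-tate}
For a representation $X$ of $\Z/p$, let $TX$ be the quotient of the invariants by the image of the norm. If $M$ is a graded vector space, $\Z/p$ permutes the factors of $M^{\otimes p}$ cyclically, with Koszul signs. It is classical that
\begin{equation}\label{eq-tate}
M^n\to T\big((M^{\otimes p})^{pn}\big),\qquad x\mapsto [x^{\otimes p}]
\end{equation}
is an additive bijection, semilinear with respect to $\lambda\mapsto\lambda^p$. Indeed, let $(e_s)$ be a homogeneous basis of $M$. The tensors $e_s^{\otimes p}$ are invariant, since a $p$-cycle is even for odd $p$. The other tensor products of basis vectors span a free $\kk[\Z/p]$-module, which is killed by $T$. Thus the target of \eqref{eq-tate} has basis the $[e_s^{\otimes p}]$ with $e_s\in M^n$, and $\sum\lambda_se_s$ is sent to $\sum\lambda_s^p[e_s^{\otimes p}]$. This map is bijective because $\kk$ is perfect.

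Let $E$ and $E'$ be exponential functors, and let $f:E^{pn}\to E'^{pn}$ be any morphism of $\FF$. We identify $E(V^{\oplus p})$ with $E(V)^{\otimes p}$, and likewise for $E'$. By graded commutativity, these identifications respect the actions of $\Z/p$, so $f_{V^{\oplus p}}$ is equivariant. Hence there is a unique linear map $\theta(f)_V:E^n(V)\to E'^n(V)$ such that
$$\big[(\theta(f)_V\,x)^{\otimes p}\big]=\big[f_{V^{\oplus p}}(x^{\otimes p})\big]\;.$$
It is natural in $V$, so in the ordinary case $\theta(f)$ is a morphism of $\FF$.

The same holds in the strict case. Over the infinite field $\kbar$, every natural transformation between strict functors is strict \cite[Section 8]{T}. So $\theta(f_\kbar)$ is strict, and its value on $\kbar\otimes V$ is $\kbar\otimes\theta(f)_V$. Thus the maps $\theta(f)_V$ commute with the actions of the $\Gamma^d\Hom_\kk(V,W)$ after extension of scalars, hence before.

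The following properties are immediate from the definition and from the additivity of \eqref{eq-tate}:
\begin{enumerate}
\item[(T1)] $\theta$ preserves sums, composites and identities;
\item[(T2)] $\theta(c_{pn})=c_n$ if $c$ is a morphism of exponential functors, or an $N$-morphism with $pn\le N$.
\end{enumerate}
For $f:E^n\to E'^n$ with $n>0$, and for $p^j$ dividing $n$, we put
$$q_j(f)=Q(\theta^jf):QE^{n/p^j}\to QE'^{\,n/p^j}\;.$$
By (T1), $q_j$ preserves sums, composites and identities.

\begin{lemma}\label{lm-negl}
Let $a,b>0$ and $n=a+b$. If $f:E^n\to E'^n$ factors in $\FF$ through the component $E^n\to E^a\otimes E^b$ of the coproduct, then all the $q_j(f)$ are zero.
\end{lemma}
\begin{proof}
Consider the exponential functor $G=E\otimes E$, and let $\pi_{a,b}$ be the projector of $G^n$ onto its summand $E^a\otimes E^b$. Then $f$ factors through $\pi_{a,b}:G^n\to G^n$, so it suffices to prove that $q_j(\pi_{a,b})=0$.

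If $x\in E^r(V)\otimes E^s(V)$, then the element $x^{\otimes p}$ of $G(V^{\oplus p})$ lies in the summand $E^{pr}\otimes E^{ps}$. So when $p$ divides $n$, the map $\theta(\pi_{a,b})$ equals $\pi_{a/p,b/p}$ if $p$ divides $a$, and is zero otherwise. By iteration, $\theta^j(\pi_{a,b})$ is zero or is some $\pi_{r,s}$ with $r,s>0$. The image of such a projector consists of decomposable elements of $G$, so $Q(\pi_{r,s})=0$.
\end{proof}

\subsection{The Hopf algebra of natural transformations}\label{subsec-C}
Let $E$ and $E'$ be even, and assume that every $E^i$ is finitely generated. We put
$$C(E,E')=\bigoplus_{i,j\ge0}C^{i,j},\qquad C^{i,j}=\Hom_\FF(E^i,E'^j)\;.$$
The terms with $i\ne j$ are needed, as they occur in the coproducts of the diagonal terms. In the next lemma, `bigraded Hopf algebra' and `$N$-curve' have the meaning given in appendix \ref{app-curves}. Part (1) adapts \cite[Section 1]{FFSS}.

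\begin{lemma}\label{lm-C}
\begin{enumerate}
\item $C(E,E')$ is a bigraded Hopf algebra, naturally in $E$.
\item Its $N$-curves are exactly the $N$-morphisms $E\to E'$.
\item If $n>0$ and $f\in C^{n,n}$ is decomposable, then all the $q_j(f)$ are zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The product is the convolution $a\star b=\mu'(a\otimes b)\Delta$. It is associative and commutative, and its unit spans $C^{0,0}=\kk$.

For $f\in C^{i,j}$, the maps $\phi'^{-1}f_{V\oplus W}\,\phi$ form a morphism of bifunctors $(E\boxtimes E)^i\to(E'\boxtimes E')^j$. By lemma \ref{lm-kunneth} this is an element of $(C\otimes C)^{i,j}$, which we take as the coproduct of $f$. The counit is evaluation on the zero object. Both iterated coproducts of $f$ correspond to $f_{U\oplus V\oplus W}$ under lemma \ref{lm-kunneth}, so the coproduct is coassociative. It is cocommutative because $f$ commutes with the exchange $V\oplus W\to W\oplus V$.

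Now $\phi$ and $\phi'$ are isomorphisms of Hopf algebras, so they preserve convolution, and
$$(a_1\boxtimes a_2)\star(b_1\boxtimes b_2)=(a_1\star b_1)\boxtimes(a_2\star b_2)\;.$$
Hence the coproduct is multiplicative. A connected bialgebra has an antipode. All these operations commute with precomposition by morphisms of exponential functors.

(2) Equation \eqref{eq-N} says that the coproduct of $c_n$ is $\sum_{i+j=n} c_i\otimes c_j$.

(3) For $j>0$ we have $E'^j(0)=0$, hence $C^{0,j}=0$. So $f$ is a sum of products $a\star b$ where the source of $a$ is $E^i$ with $0<i<n$. Lemma \ref{lm-negl} applies to each of them.
\end{proof}

\subsection{The lifting property}\label{subsec-lift}
Fix $N\ge1$. We call a connected exponential functor $E$ \emph{liftable} if, for every connected $E'$ and every family of morphisms $f_n:E^n\to E'^n$ of $\FF$ indexed by $n\in J_N$, there is an $N$-morphism $c:E\to E'$ such that
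\begin{equation}\label{eq-lift}
Q(c_{n/p^j})=q_j(f_n)\qquad\text{whenever $n\in J_N$ and $p^j$ divides $n$.}
\end{equation}

\begin{proposition}\label{prop-lift}
Let $E$ be connected. If {\rm(H)} holds, or if $QE^n$ is countably generated for $n\le N$, then $E$ is liftable.
\end{proposition}

We first show that $E$ has enough small subobjects. Call an exponential subfunctor of $E$ \emph{small} if it is generated as an algebra by finitely many finitely generated subfunctors of the $E^n$, $n>0$. Its homogeneous components are then finitely generated. Finitely many small subfunctors generate a small subfunctor.

\begin{lemma}\label{lm-small}
Let $E$ be connected. Every finitely generated subfunctor $F\subset E^n$ lies in a small subfunctor of $E$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The reduced coproduct sends $F$ into $\bigoplus_{0<i<n}F_i\otimes F_{n-i}$ for some finitely generated $F_i\subset E^i$. By induction, the $F_i$ lie in a small subfunctor $G$. The subalgebra generated by $G$ and $F$ is stable under the coproduct. So it is exponential by fact \ref{fact-basic}(1), and it is small.
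\end{proof}

\begin{proof}[Proof of proposition \ref{prop-lift}]
\emph{Step 1: reductions.} By (T1) and (T2), liftability is invariant under $N$-isomorphism. It also passes to arbitrary tensor products $E=\bigotimes E_\alpha$. Indeed, let $\iota_\alpha$ be the inclusions, and let $c_\alpha$ satisfy \eqref{eq-lift} for the maps $f_n\iota_\alpha$. There is an $N$-morphism $c$ with $c\iota_\alpha=c_\alpha$ for all $\alpha$. It satisfies \eqref{eq-lift} because $q_j(f_n\iota_\alpha)=q_j(f_n)Q(\iota_\alpha)$ and $QE=\bigoplus QE_\alpha$.

Assume that $p$ is odd, and write $E'=E'^+\otimes\Lambda(QE'^{\,\mathrm{odd}})$. If $E=\Lambda(A)$ with $A$ additive and in odd degrees, the maps $q_j(f_n)$, extended by zero above degree $N$, form a morphism $g:A\to QE'^{\,\mathrm{odd}}$. Then $\Lambda(g)$, followed by the inclusion into $E'$, satisfies \eqref{eq-lift}. So $\Lambda(A)$ is liftable, and we may assume that $E$ is even. We may then replace $E'$ by $E'^+$, because the inclusion and the projection induce inverse isomorphisms on indecomposables of even degree.

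Thus for all $p$ we may assume that $E$ and $E'$ are even. By proposition \ref{prop-H}(1), it suffices to treat the case where $QE^n$ is countably generated for $n\le N$.

\emph{Step 2: a tower of Hopf algebras.} The exact sequences
$$\textstyle\bigoplus_{0<i<n}E^i\otimes E^{n-i}\to E^n\to QE^n\to0$$
show by induction that $E^n$ is countably generated for $n\le N$. By lemma \ref{lm-small}, there are small subfunctors $\kk=G_0\subset G_1\subset\cdots$ of $E$ whose union contains $E^{\le N}$. Let $\iota_m:G_m\to E$ be the inclusions. For $l\ge m$, restriction is a morphism of Hopf algebras
$$\rho_{l,m}:C(G_l,E')\to C(G_m,E')\;.$$
These maps need not be surjective, so we pass to subalgebras. Let $D_l$ be the smallest bigraded Hopf subalgebra of $C(G_l,E')$ containing the $f_n\iota_l$ for $n\in J_N$. By minimality, $\rho_{l+1,l}(D_{l+1})$ contains $D_l$. So the union
$$H_m=\bigcup_{l\ge m}\rho_{l,m}(D_l)$$
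is increasing. It is a Hopf subalgebra of $C(G_m,E')$ which contains the $f_n\iota_m$, and the restriction $H_{m+1}\to H_m$ is surjective. Also $H_0=\kk$.

\emph{Step 3: construction of $c$.} Applying fact \ref{fact-curve} successively to the maps $H_{m+1}\to H_m$, we obtain compatible $N$-curves $c^{(m)}$ in $H_m$ such that $c^{(m)}_n-f_n\iota_m$ is decomposable for $n\in J_N$. By lemma \ref{lm-C}(2) they are compatible $N$-morphisms $G_m\to E'$, so they define an $N$-morphism $c:E\to E'$. By lemma \ref{lm-C}(3),
$$q_j(c_n-f_n)\circ Q(\iota_m)=q_j(c^{(m)}_n-f_n\iota_m)=0$$
for all $m$. The images of the $Q(\iota_m)$ exhaust $QE$ in degrees at most $N$. Hence $q_j(f_n)=q_j(c_n)$, and the latter equals $Q(c_{n/p^j})$ by (T2).
\end{proof}

\subsection{Proof of theorem \ref{thm-local}}
Let $f_n:E^n\to E'^n$ be isomorphisms, for $n\in J_N$. The $q_j(f_n)$ are isomorphisms $QE^m\simeq QE'^m$, one for each $0<m\le N$. So proposition \ref{prop-lift} applies to both $E^\conn$ and $E'^{\,\conn}$.

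Let $\iota:E^\conn\to E$ and $\pi:E\to E^\conn$ be the canonical morphisms, and define $\iota'$ and $\pi'$ likewise. In positive degrees, $Q(\iota)$ and $Q(\pi)$ are inverse to each other, and so are $Q(\iota')$ and $Q(\pi')$. Lift the families $\pi'f_n\iota$ and $\pi f_n^{-1}\iota'$ to $N$-morphisms $c$ and $c'$. In degree $n/p^j$ we get
$$Q(c'c)=Q(\pi)\,q_j(f_n^{-1})\,Q(\iota')\,Q(\pi')\,q_j(f_n)\,Q(\iota)=\Id\;,$$
and similarly $Q(cc')=\Id$. By lemma \ref{lm-unip}, $c'c$ and $cc'$ are invertible. Hence $c$ is an $N$-isomorphism.\qed

\begin{remark}
We do not know whether countable generation is necessary in theorem \ref{thm-local} when (H) fails.
\end{remark}

\section{Uniqueness over a perfect field}\label{sec-conn}

In this section $\kk$ is a perfect field of any characteristic, and $\FF$ is arbitrary.

\begin{theorem}\label{thm-conn}
Let $E$ and $E'$ be exponential functors such that $\OO E\simeq\OO E'$. Assume that $G=E^\conn$ satisfies one of the following conditions.
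\begin{enumerate}
\item[(a)] For all $n$, the functor $QG^n$ is countably generated and the vector space $\Hom_\FF(QG^n,PG^n)$ has finite dimension.
\item[(b)] $G$ is of finite type.
\item[(c)] $G$ is reflexive, and the composition factors of the $QG^n$ have finite dimensional endomorphism algebras. This holds if $G$ is absolutely reflexive.
\item[(d)] $G$ is reflexive and {\rm(H)} holds.
\end{enumerate}
Then $E^\conn\simeq E'^{\,\conn}$ as exponential functors. In particular, $E\simeq E'$ if $E$ is connected.
\end{theorem}

In characteristic zero the theorem follows from fact \ref{fact-basic}(3) and (4), so we assume that $\kk$ has characteristic $p>0$. We must make the $N$-isomorphisms of theorem \ref{thm-local} compatible with one another.

The rings $\End_N(G)$ need not be $\kk$-algebras. However they are algebras over the group ring $L=\Z[\kk^\times]$, where $\lambda\in\kk^\times$ acts as the central automorphism which is multiplication by $\lambda^n$ in degree $n$.

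\begin{lemma}\label{lm-length}
If $\Hom_\FF(QG^n,PG^n)$ has finite dimension for $n\le N$, then $\End_N(G)$ has finite length as an $L$-module.
\end{lemma}
\begin{proof}
Let $0<n\le N$, and let $c$ be in the kernel of $\End_n(G)\to\End_{n-1}(G)$. This means that $c_i=0$ for $0<i<n$. Then $c_n$ kills the decomposables and takes primitive values. On such elements convolution is the addition of the $c_n$. So the kernel embeds in $\Hom_\FF(QG^n,PG^n)$, on which $\lambda$ acts as $\lambda^n$.

It remains to see that $\kk$ has finite length over the subring $\kk_n$ generated by the $n$-th powers. This subring is a field, since $x^{-1}=x^{n-1}(x^{-1})^n$. There is nothing to prove if $\kk$ is finite, so let $\kk$ be infinite. As $\kk$ is perfect, we may assume that $n$ is prime to $p$. For $x\in\kk$, the polynomial $(x+s)^n$ in $s$ maps the infinite field $\kk_n$ to itself. By interpolation its coefficients lie in $\kk_n$. One of them is $nx$, so $\kk_n=\kk$.
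\end{proof}

\begin{proof}[Proof of theorem \ref{thm-conn}]
Let $G'=E'^{\,\conn}$, and let $X_N$ be the set of $N$-isomorphisms $G\to G'$.

(a) By theorem \ref{thm-local}, $X_N$ is nonempty, hence a torsor under $\Aut_N(G)$. By lemma \ref{lm-length} and fact \ref{fact-lim}(2), $\varprojlim X_N$ is nonempty. Its elements are the isomorphisms $G\simeq G'$.

(b) In the strict case, $QG^n$ and $PG^n$ are finite sums of Frobenius twists, by convention \ref{conv} and \cite[Lm 2.3]{T}. So (a) holds.

In the ordinary case, let $\Sigma$ be a finite set of objects of $\V$, and let $\V_\Sigma$ be the full subcategory of finite direct sums of objects of $\Sigma$. An additive functor on $\V_\Sigma$ is generated by its values on $\Sigma$. Hence the restriction of $G$ to $\V_\Sigma$ satisfies (a). By theorem \ref{thm-local} and lemma \ref{lm-length}, the set $X_{N,\Sigma}$ of $N$-isomorphisms between the restrictions of $G$ and $G'$ is a torsor under the units of an $L$-algebra of finite length. By fact \ref{fact-lim}(2), the limit of the $X_{N,\Sigma}$ over all pairs $(N,\Sigma)$ is nonempty. An element of this limit is an isomorphism $G\simeq G'$.

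(c) Functors of finite length are finitely generated. So (a) will follow, by induction on lengths, once we know that each $PG^n$ has finite length. Primitives and indecomposables agree on the exterior factor, so for this purpose we may assume that $G$ is even. Let $G_j\subset G$ be the Hopf subalgebra of $p^j$-th powers. By \cite[Prop 4.21]{MM} there are exact sequences
$$0\to PG_{j+1}^n\to PG_j^n\to QG_j^n\;.$$
The functor $QG^n_j$ vanishes unless $p^j$ divides $n$, and it is then a quotient of the $j$-th Frobenius twist of $QG^{n/p^j}$. As $\kk$ is perfect, it has finite length. Finally $PG^n_j=0$ for $p^j>n$. So $PG^n=PG^n_0$ has finite length.

(d) Combine theorem \ref{thm-local} with proposition \ref{prop-H}(2).
\end{proof}

\section{Exponential functors of finite type over arbitrary fields}\label{sec-any}

We now drop both the perfectness of $\kk$ and the connectedness of $E$.

\begin{theorem}\label{thm-any}
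Let $E$ and $E'$ be exponential functors of finite type over a field $\kk$. The following assertions are equivalent.
\begin{enumerate}
\item The graded functors $\OO E$ and $\OO E'$ are isomorphic.
\item The exponential functors $E_\kbar$ and $E'_\kbar$ are isomorphic.
\end{enumerate}
If $E$ is connected or strict, they are also equivalent to:
\begin{enumerate}
\item[(3)] The exponential functors $E_\kperf$ and $E'_\kperf$ are isomorphic.
\end{enumerate}
In the ordinary case, {\rm(1)} and {\rm(2)} are also equivalent to:
\begin{enumerate}
\item[(4)] For all $n$ and $V$, the representations $E^n(V)$ and $E'^n(V)$ of the multiplicative monoid $\End_\V(V)$ are isomorphic.
\end{enumerate}
\end{theorem}

Every graded bicommutative Hopf algebra $H$ defines an exponential functor $\Z^m\mapsto H^{\otimes m}$ on $\Proj_\Z$, and this is an equivalence of categories \cite[Thm 5.3]{T}. Theorem \ref{thm-any} therefore has the following consequence. It applies in particular to the coordinate rings of finite commutative group schemes.

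\begin{corollary}
Two graded bicommutative Hopf algebras $H$ and $H'$, finite dimensional in each degree, become isomorphic over $\kbar$ if and only if for all $m$, the graded representations $H^{\otimes m}$ and $H'^{\otimes m}$ of the multiplicative monoid $M_m(\Z)$ are isomorphic.
\end{corollary}

The part of theorem \ref{thm-any} which needs a new argument is the degree zero part, and we begin with it.

\subsection{Exponential functors concentrated in degree zero}

\begin{proposition}\label{prop-zero}
Let $\kk$ be algebraically closed. Let $E$ and $E'$ be ordinary exponential functors of finite type, concentrated in degree zero. If $\OO E\simeq\OO E'$, then $E\simeq E'$.
\end{proposition}
\begin{proof}
Assume first that $\V=\V_\Sigma$ for a finite set $\Sigma$, as in the proof of theorem \ref{thm-conn}(b). We use the algebra of matrix coefficients from Tannaka duality, see \cite{JS}. Let $B(E,E')$ be the quotient of $\bigoplus_VE'(V)^*\otimes E(V)$ by the relations
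$$[\xi\circ E'(u),x]=[\xi,E(u)x]$$
for all morphisms $u$ of $\V$. Natural transformations $f:E\to E'$ correspond bijectively to linear forms on $B(E,E')$, by $\lambda_f[\xi,x]=\xi(fx)$. The formula
$$[\xi,x]\cdot[\eta,y]=[(\xi\otimes\eta)\circ\phi'^{-1},\,\phi(x\otimes y)]$$
makes $B(E,E')$ a commutative algebra. It is generated by the $E'(V)^*\otimes E(V)$ with $V\in\Sigma$, so it is finitely generated. The form $\lambda_f$ is a morphism of algebras if and only if $f$ is a morphism of exponential functors.

If $(e_s)$ is a basis of $E'(V)$ with dual basis $(e_s^*)$, the formula $\delta[\xi,x]=\sum_s[\xi,e_s]\otimes[e_s^*,x]$ defines a linear map
$$\delta:B(E,E)\to B(E',E)\otimes B(E,E')\quad\text{with}\quad(\lambda_g\otimes\lambda_f)\circ\delta=\lambda_{gf}\;.$$
It is a morphism of algebras, because $\phi'$ carries a product of bases to a basis. Let $D\in B(E,E)$ be the product over $V\in\Sigma$ of the determinants $\det([x_a^*,x_b])$, where $(x_a)$ is a basis of $E(V)$. For an endomorphism $h$ of the exponential functor $E$, we have $\lambda_h(D)=\prod_{V\in\Sigma}\det h_V$.

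Let $f:\OO E\to\OO E'$ be an isomorphism. The forms $\lambda_f$ and $\lambda_{f^{-1}}$ are only linear, but $\lambda_\Id$ is multiplicative. So for all $m$,
$$(\lambda_{f^{-1}}\otimes\lambda_f)\big(\delta(D)^m\big)=\lambda_{\Id}(D^m)=1\;.$$
Thus $\delta(D)$ is not nilpotent. By the Nullstellensatz, some morphism of algebras $B(E',E)\otimes B(E,E')\to\kk$ does not kill it. This morphism is $\lambda_v\otimes\lambda_u$ for morphisms of exponential functors $u:E\to E'$ and $v:E'\to E$, and $\lambda_{vu}(D)\neq0$. So $u_V$ is injective for $V\in\Sigma$, hence bijective by equality of dimensions. As $u$ commutes with the exponential isomorphisms, it is bijective on all objects of $\V_\Sigma$.

Now let $\V$ be arbitrary. The automorphism group of the restriction of $E$ to $\V_\Sigma$ is a closed subgroup of $\prod_{V\in\Sigma}GL(E(V))$, cut out by the relations of the algebra $B(E,E)$. By the first part, the isomorphisms between the restrictions of $E$ and $E'$ form a torsor under this group. By fact \ref{fact-lim}(1), the limit of these torsors over all $\Sigma$ is nonempty.
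\end{proof}

\subsection{Proof of theorem \ref{thm-any}}
Assume (1). After extension of scalars to $\kbar$, the connected factors of $E$ and $E'$ are isomorphic by theorem \ref{thm-conn}(b), and the degree zero factors are isomorphic by proposition \ref{prop-zero}. (In the strict case the latter are trivial, by convention \ref{conv}.) This gives (2). If $E$ is connected or strict, theorem \ref{thm-conn}(b) over $\kperf$ gives (3), and (3) clearly implies (2).

The Noether-Deuring theorem \cite[(19.25)]{L} states that two finite dimensional modules over a $\kk$-algebra are isomorphic as soon as they become isomorphic after a field extension. Applied to the Schur algebras, it gives (2)$\Rightarrow$(1) in the strict case. Applied to the monoid algebras $\kk[\End_\V(V)]$, it gives (2)$\Rightarrow$(4) in the ordinary case.

Finally assume (4), and fix $n$. Let $X_V$ be the set of equivariant isomorphisms $E^n(V)\to E'^n(V)$. It is a torsor under the units of a finite dimensional $\kk$-algebra. Write $V\le W$ if there are maps $i:V\to W$ and $r:W\to V$ with $ri=\Id$. This is a directed preorder. An equivariant map $f$ at $W$ restricts to the equivariant map $E'(r)fE(i)$ at $V$. By equivariance, this restriction does not depend on $(i,r)$ and preserves composition. So fact \ref{fact-lim}(2) provides a compatible family $f_V\in X_V$. Any morphism $V\to V'$ is a matrix entry of an endomorphism of $V\oplus V'$, so this family is natural. This proves (1).\qed

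\section{(Counter)examples}\label{sec-cex}

We first show that the assumption on endomorphism algebras cannot be removed from theorem \ref{thm-conn}(c), nor hypothesis (H) from theorem \ref{thm-conn}(d).

\begin{proposition}\label{prop-cex}
Let $\kk$ be a perfect field of characteristic $p>0$. There are a $\kk$-algebra $R$ and reflexive exponential functors $E_e$ on $\Proj_R$, indexed by the $p$-adic integers $e$, such that all the $\OO E_e$ are isomorphic, while $E_e\simeq E_{e'}$ only if $e'-e\in\Z$.
\end{proposition}
\begin{proof}
Let $K=\kk(t)$ and $K_i=\kk(t^{p^i})$, and let
$$R=\begin{pmatrix}K&0\\K\otimes_\kk K&K\end{pmatrix}.$$
A left $R$-module is a $\kk$-linear map between two $K$-vector spaces. By \cite[Lm 2.1]{T}, left $R$-modules form a full subcategory of $\FF_\add$, stable under subobjects.

Let $A$ be the simple module $(K\to0)$, whose endomorphism ring is $K$. For $i\ge1$, choose a $K_i$-linear map $\psi_i:K\to K$ with image $K_i$. It defines a module $X_i$ of length two, with a projection $\mathrm{pr}:X_i\to A$. An endomorphism of $X_i$ is a pair $(a,b)\in K^2$ such that $b\psi_i(x)=\psi_i(ax)$ for all $x$. This forces $b\in K_i$, then $\psi_i((a-b)K)=0$, and so $a=b$. Hence $\End(X_i)=K_i$.

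Let $e_i\in\Z$ be congruent to $e$ modulo $p^i$. Define $M_e$ in $\D'_{\FF_\add}$ by the diagram
$$A\leftarrow X_1\to A\leftarrow X_2\to A\leftarrow\cdots,$$
where $X_i$ sits in degree $2i-1$, both arrows leaving $X_i$ equal $t^{e_i}\mathrm{pr}$, and the other operators are zero. Let $E_e$ correspond to $M_e$ in a fixed factor $\CC$ of fact \ref{fact-dieu}. It is reflexive, since each $M_e^s$ has finite length.

An isomorphism $\tau_{2m}M_e\to\tau_{2m}M_{e'}$ consists of elements $s_0,\dots,s_m\in K^\times$ and $x_i\in K_i^\times$ such that $s_{i-1}t^{e_i}=t^{e_i'}x_i=s_it^{e_i}$ for $1\le i\le m$. So it amounts to a single element
$$s\in\bigcap_{1\le i\le m}t^{e'_i-e_i}K_i^\times\;.$$
The element $s=t^{e'_m-e_m}$ qualifies. By lemma \ref{lm-trunc}, $E_e$ and $E_{e'}$ are $N$-isomorphic for all $N$, hence $\OO E_e\simeq\OO E_{e'}$.

On the other hand, an isomorphism $E_e\simeq E_{e'}$ gives an element $s$ lying in all these cosets. Its $t$-adic valuation is an integer congruent to $e'-e$ modulo every $p^i$. So $e'-e\in\Z$.
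\end{proof}

\begin{example}[Connectedness]
Assume that $\kk$ has a separable quadratic extension. The constant group scheme $\Z/3$ and its quadratic twist are not isomorphic, but they become isomorphic over $\kbar$. By theorem \ref{thm-any}, the associated exponential functors on $\Proj_\Z$ have isomorphic underlying functors. Thus $\kbar$ cannot be replaced by $\kperf$ without connectedness.
\end{example}

\begin{example}[Commutativity]
Let $E(V)=S(V)\otimes S(V)$ on $\Proj_\kk$, with both copies of $V$ in degree $2$, and let $\lambda\in\kk\setminus\{0,1\}$. For $x\in S^a(V)\otimes S^b(V)$ and $y\in S^{a'}(W)\otimes S^{b'}(W)$, replace $\phi(x\otimes y)$ by $\lambda^{ba'}\phi(x\otimes y)$. The new maps are associative and unital, but not symmetric. So our theorems need $E'$, and not only $E$, to be graded commutative.
\end{example}

\appendix

\section{Sequences of divided powers}\label{app-curves}

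Here $\kk$ is perfect of characteristic $p>0$. A \emph{bigraded Hopf algebra} is an $\mathbb{N}^2$-graded Hopf algebra $H$ with $H^{0,0}=\kk$, commutative and cocommutative without signs. The results of \cite{MM} apply to it after grading by twice the total degree. We write $x\equiv y$ when $x-y$ is decomposable.

An \emph{$N$-curve} in $H$ is a sequence $c_n\in H^{n,n}$, $0\le n\le N$, with $c_0=1$ and $\Delta c_n=\sum_{i+j=n}c_i\otimes c_j$. We multiply curves as power series $\sum c_nt^n$ modulo $t^{N+1}$. The product $cc'$ is a curve, and $(cc')_n\equiv c_n+c'_n$ for $n>0$.

The two facts below are bigraded forms of the projectivity of the Witt Hopf algebras \cite{S}. Related lifting results for noncommutative Hopf algebras are in \cite{GLM,K}.

\begin{fact}\label{fact-proj}
If $H\to H'$ is a surjective morphism of bigraded Hopf algebras, every $N$-curve of $H'$ lifts to an $N$-curve of $H$.
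\end{fact}
\begin{proof}
Replace $H$ by a finitely generated Hopf subalgebra whose image contains the curve, and $H'$ by this image. The graded duals give an inclusion of Hopf algebras $A=H'^*\subset H^*$. A curve in $H'$ is a morphism of bigraded algebras $\psi:A\to\kk[t]/(t^{N+1})$, where $t$ has bidegree $(1,1)$. We must extend $\psi$ to $H^*$.

Let $y$ be a homogeneous element of $H^*\setminus A$ of minimal total degree. Its reduced coproduct lies in $A\otimes A$, so $B=A[y]$ is a Hopf subalgebra. Repeated adjunctions of this kind exhaust $H^*$, so it suffices to extend $\psi$ to $B$.

The Hopf algebra $\kk\otimes_AB$ is generated by the primitive class $\bar y$. So it is $\kk[\bar y]$, or $\kk[\bar y]/(\bar y^q)$ with $q$ a power of $p$. By \cite[Thm 4.4]{MM}, any homogeneous lift of a basis of $\kk\otimes_AB$ is a basis of the $A$-module $B$. In the first case $B$ is a polynomial ring over $A$, and we put $\psi(y)=0$.

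In the second case, write $y^q=\sum_{i<q}a_iy^i$ with $a_i\in A$. The coaction $B\to B\otimes(\kk\otimes_AB)$ sends $a\in A$ to $a\otimes1$ and $y$ to $y\otimes1+1\otimes\bar y$. Hence
$$y^q\otimes1=\sum_{i<q}(a_i\otimes 1)(y\otimes1+1\otimes\bar y)^i\;.$$
Looking at the highest power of $\bar y$, we find $a_i=0$ for $i>0$. So $B=A[Y]/(Y^q-a_0)$. If $\psi(a_0)=0$, put $\psi(y)=0$. Otherwise $\psi(a_0)=\lambda t^m$ and $y$ has bidegree $(m/q,m/q)$, and we put $\psi(y)=\lambda^{1/q}t^{m/q}$.
\end{proof}

\begin{fact}\label{fact-curve}
Let $\rho:H\to H'$ be a surjective morphism of bigraded Hopf algebras, and let $x_n\in H^{n,n}$ for $n\in J_N$. Let $c'$ be an $N$-curve of $H'$ such that $c'_n\equiv\rho(x_n)$ for $n\in J_N$. Then $c'$ lifts to an $N$-curve $c$ of $H$ such that $c_n\equiv x_n$ for $n\in J_N$.
\end{fact}
\begin{proof}
Assume first that $H'=\kk$. We may multiply curves and argue by descending induction on $n$. So it suffices, given $n\in J_N$ and $x\in H^{n,n}$, to find a curve with $c_n\equiv x$ and $c_m\equiv0$ for $n<m\le N$.

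Let $H''$ be the quotient of $H$ by the Hopf ideal generated by the components of total degree $1,\dots,2n-1$. The class of $x$ in $H''$ is primitive. Since $pn>N$, the series $\sum_{i<p}x^it^{in}/i!$ defines an $N$-curve of $H''$. Lift it to $H$ by fact \ref{fact-proj}. The lift has the required property, because $QH\to QH''$ is bijective in total degrees at least $2n$.

In general, lift $c'$ to a curve $a$ of $H$, and let $K$ be the Hopf kernel of $\rho$. As connected bicommutative Hopf algebras form an abelian category, we have $H'=\kk\otimes_KH$. So $QK\to QH\to QH'$ is exact, and there are $z_n\in K^{n,n}$ with $z_n\equiv x_n-a_n$ for $n\in J_N$. The first case gives a curve $b$ of $K$ with $b_n\equiv z_n$. We take $c=ab$.
\end{proof}

\section{Inverse limits of torsors}\label{app-lim}

A torsor is a nonempty set with a free and transitive action of a group. The next fact is an instance of the criterion of \cite[III \S7.4, Thm 1]{B}, whose argument we recall.

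\begin{fact}\label{fact-lim}
Let $(G_i)$ be an inverse system of groups over a directed preordered set. Let $(X_i)$ be an inverse system of $G_i$-torsors, with equivariant transition maps. Then $\varprojlim X_i$ is nonempty in each of the following cases.
\begin{enumerate}
\item $(G_i)$ consists of the points of an inverse system of linear algebraic groups over an algebraically closed field.
\item $G_i=R_i^\times$ for an inverse system $(R_i)$ of algebras over a commutative ring $L$, each of finite length as an $L$-module.
\end{enumerate}
\end{fact}
\begin{proof}
We first choose a class of \emph{admissible} subgroups of the $G_i$. It must contain the $G_i$ and the kernels of the transition maps, be stable under finite intersections and under images by transition maps, and satisfy the descending chain condition. In case (1) we take the closed subgroups.

In case (2) we take the sets $U(B)=(1+B)\cap R_i^\times$, where $B\subset R_i$ is an $L$-submodule stable under products. These are subgroups: if $u=1+b\in U(B)$, multiplication by $u$ is injective on $B$, hence bijective, so $u^{-1}=1-u^{-1}b\in1+B$. Only the stability under images needs an argument. Let $\rho$ be a transition map, and let $u=1+b\in1+B$ with $\rho(u)$ invertible. The commutative artinian ring $L[u]$ has an idempotent $e$ such that $ue$ is nilpotent and $u$ is invertible on $(1-e)L[u]$. Then $be=ue-e$ is invertible in $eL[u]$, so $e\in bL[u]\subset B$. Also $\rho(e)=0$, since $\rho(u)$ is invertible. Hence $u+e$ lies in $U(B)$ and maps to $\rho(u)$. This shows that $\rho(U(B))=U(\rho(B))$.

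Now call a subset of $X_i$ admissible if it is an orbit of an admissible subgroup. Images of admissible subsets are admissible, and so are their nonempty intersections with fibres of transition maps. Every downward directed family of admissible subsets of $X_i$ has a least member. By Zorn's lemma there is therefore a minimal subsystem $(Y_i)$ of $(X_i)$ made of admissible subsets.

Suppose given a subsystem of admissible subsets $Z_j\subset Y_j$, for $j$ in a cofinal set. For each $l$, take the least of the images of the $Z_j$ in $X_l$. These sets form a subsystem of $(Y_l)$, so they equal the $Y_l$ by minimality. Taking $Z_j=Y_j$, we see that the maps $Y_j\to Y_i$ are surjective. Now fix $i$ and $y\in Y_i$, and for $j\ge i$ let $Z_j$ be the fibre of $Y_j$ over $y$. We obtain $Y_i=\{y\}$. So all the $Y_i$ are singletons, and they define a point of $\varprojlim X_i$.
\end{proof}

\begin{thebibliography}{99}

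\bibitem{B} N.~Bourbaki, \emph{Th\'eorie des ensembles}, Hermann, Paris, 1970.

\bibitem{CB} W.~Crawley-Boevey, \emph{Classification of modules for infinite-dimensional string algebras}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{FFSS} V.~Franjou, E.~Friedlander, A.~Scorichenko, A.~Suslin, \emph{General linear and functor cohomology over finite fields}, Ann. of Math. 150 (1999), 663--728.

\bibitem{FS} E.~Friedlander, A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

\bibitem{GLM} P.~Goerss, J.~Lannes, F.~Morel, \emph{Vecteurs de Witt non commutatifs et repr\'esentabilit\'e de l'homologie modulo $p$}, Invent. Math. 108 (1992), 163--227.

\bibitem{JS} A.~Joyal, R.~Street, \emph{An introduction to Tannaka duality and quantum groups}, in: Category theory (Como, 1990), Lecture Notes in Math. 1488, Springer, 1991.

\bibitem{KV} M.~Kim, C.~Vespa, \emph{On analytic exponential functors on free groups}, arXiv:2401.09151.

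\bibitem{K} N.~Kuhn, \emph{Split Hopf algebras, quasi-shuffle algebras, and the cohomology of $\Omega\Sigma X$}, arXiv:1907.04411.

\bibitem{L} T.~Y.~Lam, \emph{A first course in noncommutative rings}, Graduate Texts in Math. 131, Springer.

\bibitem{MM} J.~Milnor, J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{RT} C.~M.~Ringel, H.~Tachikawa, \emph{QF-3 rings}, J. Reine Angew. Math. 272 (1975), 49--72.

\bibitem{S} C.~Schoeller, \emph{\'Etude de la cat\'egorie des alg\`ebres de Hopf commutatives connexes sur un corps}, Manuscripta Math. 3 (1970), 133--155.

\bibitem{T} A.~Touz\'e, \emph{On the structure of graded commutative exponential functors}, arXiv:1810.01623. Statement numbers refer to the version of October 2018.

\bibitem{W} C.~Wilkerson, \emph{Classification of spaces of the same $n$-type for all $n$}, Proc. Amer. Math. Soc. 60 (1976), 279--285.

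\bibitem{Z} A.~Zakharov, \emph{On equivalences of derived exponential functors}, arXiv:2607.07536.

\end{thebibliography}

\end{document}
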